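\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\vol}{vol}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Yy}{\mathcal{Y}}

\begin{document}

\title{The Shadowing Time of Lorenz-Like Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sectional-hyperbolic attractor that contains a rest point does not
have the shadowing property. We determine for how long its approximate
trajectories can nevertheless be shadowed. For any time-dependent
perturbation of size $d$, most trajectories are shadowed during a time
$d^{-\kappa+o(1)}$, where $\kappa>1$ is an explicit function of the
eigenvalues at the rest points. This holds in all dimensions. The
exponent is optimal if the stable manifolds of the rest points are
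dense, and in particular if there is only one rest point. For the
classical Lorenz equations, $\kappa=3(\sqrt{1201}-11)/16=4.435\dots$
Bibliography: 19 titles.
\end{abstract}

\section{Introduction}

Shadowing theory is meant to tell us whether an approximate solution
of a differential equation represents an exact one. If this is
required for all approximate solutions and for all time, very few
systems qualify. Pilyugin and Tikhomirov \cite{PT} proved that a vector
field with $C^1$-robust oriented shadowing is structurally stable
unless it has a special nontransverse connection between rest points.
Gan, Li, and Tikhomirov \cite{GLT} showed that such a field is always
$\Omega$-stable. Lipschitz shadowing is equivalent to structural
stability \cite{PPT}.

These results leave out the best known chaotic flow. Komuro \cite{Kom}
showed that geometric Lorenz attractors do not have the shadowing
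property, apart from a degenerate case. Wen and Wen \cite{WW} extended
this to sectional-hyperbolic chain recurrent sets with a rest point;
see also \cite{ALRS}. The known positive results either change the
parameters of the system \cite{KS} or verify a particular finite
trajectory by computer \cite{CKP}.

For such a system, the natural question is how long a typical
approximate trajectory can be shadowed. Hammel, Yorke, and Grebogi
\cite{HYG} conjectured that the answer is $d^{-1/2}$ for typical
dissipative chaotic maps of the plane, where $d$ is the size of the
errors. Other power laws were predicted in \cite{SGY}, and one of them
was proved for a linear skew product in \cite{Tikh}. We know of no
earlier theorem that gives the shadowing time of a robustly
nonhyperbolic attractor of a flow. Here we find it for the Lorenz
attractor and its analogs in all dimensions.

Let $X$ be a vector field of class $C^2$ on a closed Riemannian
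manifold $M$, and let $\phi_t$ be its flow. An {\em attractor} is an
asymptotically stable compact invariant set $\Lambda$ that contains a
dense positive semitrajectory and is not a single point. We denote its
basin by $W$. The attractor is {\em sectional-hyperbolic}
\cite{MPP,MM} if its rest points are hyperbolic and there is a
dominated splitting
$$
T_\Lambda M=E^s\oplus E^c,\qquad \dim E^c=k+1\geq 2,
$$
such that $D\phi_t$ contracts $E^s$ and expands the area of every
two-dimensional plane in $E^c$, both at uniform exponential rates.
Every $C^1$-robustly transitive attractor with rest points in
dimension three is of this kind \cite{MPP}. So is the attractor of the
Lorenz equations with the classical parameters $(10,28,8/3)$
\cite{Tuc}.

On $\Lambda$, the field $X$ belongs to $E^c$, since it is bounded
along negative semitrajectories. Let $\sigma\in\Lambda$ be a rest
point. The set $W^s(\sigma)\setminus\{\sigma\}$ meets $\Lambda$, so
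$E^c(\sigma)$ contains a stable direction. By expansion of areas,
$DX(\sigma)|E^c$ has one negative eigenvalue $-\beta_\sigma$ and $k$
eigenvalues with real parts larger than $\beta_\sigma$. Let
$\gamma_\sigma$ be the sum of these $k$ real parts. Set
$$
\kappa=\min_\sigma\frac{\gamma_\sigma}{\beta_\sigma},
$$
with $\kappa=\infty$ if there are no rest points. Note that
$\kappa>k\geq1$.

Let $\Yy(d)$ be the set of time-dependent vector fields $Y(t,x)$ whose
$C^2$ norm on $\RR\times M$ is at most $d$. Our approximate
trajectories are the solutions $x(t,p)$ of
\begin{equation}\label{pert}
\dot x=X(x)+Y(t,x),\qquad x(0)=p,\qquad Y\in\Yy(d).
\end{equation}
They are $O(d)$-pseudotrajectories of $X$.

As in \cite{PT}, $\Rep$ denotes the set of increasing homeomorphisms
of $\RR$, and $\Rep(a)$ consists of those whose difference quotients
differ from $1$ by less than $a$. We say that $x(t,p)$ is
{\em $a$-shadowed up to time $N$} if there exist $q\in M$ and
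$h\in\Rep$ such that
$$
\dist(x(t,p),\phi_{h(t)}(q))<a,\qquad 0\leq t\leq N.
$$
This is oriented shadowing. If one can take $h\in\Rep(a)$, we speak of
{\em standard} shadowing.

In both theorems below, $\Lambda$ is a sectional-hyperbolic attractor.
\medskip

{\bf Theorem 1. }{\em Let $0<\omega<\kappa$ and
$0<\theta<1-\omega/\kappa$. Consider the set of points $p\in W$ for
which $x(t,p)$ is not $d^\theta$-shadowed, in the standard sense, up
to time $d^{-\omega}$. Its volume tends to zero as $d\to0$, uniformly
in $Y\in\Yy(d)$.}
\medskip

{\bf Theorem 2. }{\em Assume that $\Lambda\subset\Cl W^s(\sigma)$ for
a rest point $\sigma\in\Lambda$. This always holds if $\sigma$ is the
only rest point in $\Lambda$. For any
$\omega>\gamma_\sigma/\beta_\sigma$ there exist a smooth autonomous
field $Z$ and a number $a_0>0$ with the following property. The volume
of the set of points $p\in W$ whose trajectory under $X+dZ$ is
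$a_0$-shadowed up to time $d^{-\omega}$ tends to zero as $d\to0$.}
\medskip

Define the {\em shadowing exponent} of $\Lambda$ as the supremum of
the numbers $\omega$ such that, for every $a>0$, the volume of the set
of points of $W$ that are not $a$-shadowed up to time $d^{-\omega}$
tends to zero uniformly in $Y\in\Yy(d)$.
\medskip

{\bf Corollary. }{\em The shadowing exponent of a sectional-hyperbolic
attractor is at least $\kappa>1$. If the attractor has one rest point,
the exponent equals $\kappa$. For the classical Lorenz attractor it
equals}
$$
\frac{(\sqrt{1201}-11)/2}{8/3}=4.435\dots
$$

Equation (\ref{pert}) covers smooth bounded random forcing that is
independent of the initial point. It also covers discretization. If
$X$ is smooth, the time-one map of a smooth one-step method of order
$m$ with step $1/N$ is $O(N^{-m})$-close to $\phi_1$ in $C^2$. Hence it
is the time-one map of an equation (\ref{pert}) with $d=O(N^{-m})$.
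Round-off errors, which depend discontinuously on $x$, are not
covered. Some restriction on the errors is necessary, since arbitrary
errors of size $d$ can steer a trajectory to a rest point and hold it
there. Our results do not settle the conjecture of \cite{HYG}, which
concerns maps with tangencies.

The exponent arises as follows. A trajectory that spends time $T$ near
$\sigma$ leaves at a distance of about $e^{-\beta_\sigma T}$ from
$W^u(\sigma)$. Shadowing can fail only if the errors push it to the
other side of $W^u(\sigma)$, which is Komuro's obstruction. This
requires $e^{-\beta_\sigma T}\lesssim d$, and such visits have
frequency about $e^{-\gamma_\sigma T}$. The main difficulty is to
justify this frequency for a nonautonomous equation over times much
longer than $1/d$, when the errors have moved solutions far along the
flow. We use charts in space-time whose width records the recent
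visits to rest points. They refine Liao's rescaled tubular
neighborhoods (see \cite{GY}). Lemma 6 below is an analog of the growth
lemmas for billiards \cite{CM}.

Theorem 1 is proved in Sec.~2 and Theorem 2 in Sec.~3. The Appendix
contains the local estimates near a rest point.

\section{Proof of Theorem 1}

We begin with notation and the choice of constants.

Let $\lambda_\sigma$ be the least positive real part of an eigenvalue
of $DX(\sigma)$. Thus, $\lambda_\sigma>\beta_\sigma$ and
$\gamma_\sigma\geq k\lambda_\sigma$. We omit the index $\sigma$ when it
is clear. Fix a small $\ep>0$ and write $\beta^\pm=(1\pm\ep)\beta$, and
similarly for $\lambda$ and $\gamma$. We assume that
$\lambda^->\beta^+$ at every rest point.

Near $\sigma$, take coordinates $(s,z,u)$, with $z\in\RR$ and
$u\in\RR^k$, in which
$$
DX(\sigma)=\diag(A_s,-\beta,A_u),
$$
$$
\langle A_uu,u\rangle\geq(1-\ep/4)\lambda|u|^2,\qquad
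\langle A_ss,s\rangle\leq-\beta'|s|^2,\quad \beta'>\beta.
$$
We may assume that the metric is Euclidean in these coordinates. Write
$m(A)=\|A^{-1}\|^{-1}$. A linear change of time only multiplies $d$ and
the time intervals by constants. Hence we may assume that, on
$\Lambda$,
\begin{equation}\label{dom}
10\,\|D\phi_1|E^s\|\leq m(D\phi_1|E^c),
\end{equation}
and that $D\phi_1$ multiplies areas in $E^c$ by at least $e^3$. Fix
$\eta\in(0,1)$ with $\eta<\ep\beta_\sigma/2$ for all $\sigma$. Extend
$E^s$ and $E^c$ continuously to a neighborhood of $\Lambda$.

We choose, in this order, small numbers $\zeta$ and $\delta$ and a
small neighborhood $U$ of $\Lambda$. After that, $d$ is assumed to be
small enough. The letters $c,C$ denote positive constants that do not
depend on $d$, on $Y$, on the solution, or on time.

Consider the boxes
$$
B_\sigma=\{|s|\leq\delta,\ |z|\leq\delta,\ |u|\leq\delta\}.
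$$
A {\em passage} of a solution is a maximal time interval that it
spends in a box. When we consider a solution on $[0,n]$, the last
passage is truncated at time $n$.

Until the end of the proof, solutions start outside the boxes, and so
close to $\Lambda$ that they never leave $U$. In particular, the angle
between $X$ and $E^c$ at the initial point is less than $\zeta$.
\medskip

{\em Charts along a solution. } Let $x(t)$ be a solution of
(\ref{pert}). Put $x_j=x(j)$ and $X_j=X(x_j)$. Then
$X_{j+1}=D\phi_1(x_j)X_j+O(d)$ in local coordinates. By (\ref{dom}),
the angle between $X_j$ and $E^c$ remains less than $\zeta$ as long as
$|X_j|\geq d^{1-\ep}$. During this time, the solution satisfies
$|s|\leq C\zeta\delta$ in the boxes. So it enters a box through one of
the faces $z=\pm\delta$ and leaves through $|u|=\delta$.

Choose a subspace that contains $X_j$ and is $\zeta$-close to $E^c$.
Let $N^u_j$ be the orthogonal complement of $X_j$ in this subspace.
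Let $N^s_j$ be the orthogonal projection of $E^s$ to $X_j^\perp$, with
the norm taken from $E^s$. Let
$$
\psi_j:\ N^s_j\oplus N^u_j\to N^s_{j+1}\oplus N^u_{j+1}
$$
be $D\phi_1(x_j)$ followed by orthogonal projection to
$X_{j+1}^\perp$. Its off-diagonal blocks are $O(\zeta)$. Put
$m_j=m(\psi_j^{uu})$.

For $v\in N^u_j$, the image of the parallelogram spanned by $v$ and
$X_j$ has area close to $|\psi_jv|\,|X_{j+1}|$. Hence,
\begin{equation}\label{area}
e^{-\eta}m_j\geq e\,|X_j|/|X_{j+1}|.
\end{equation}
Up to a factor close to $1$, both $m_j$ and $|X_{j+1}|/|X_j|$ are at
least $m(D\phi_1|E^c)$. Therefore,
\begin{equation}\label{rates}
\mu_j:=e^{-\eta}\min\left(m_j,\frac{|X_{j+1}|}{|X_j|}\right)
\geq 2\|\psi_j^{ss}\|,\quad\mbox{and}\quad
\mu_j\geq e^{-\beta_\sigma^+}\ \mbox{ if } x_j\in B_\sigma.
\end{equation}

Define the {\em radii}
$$
r_0=\zeta|X_0|,\qquad
r_{j+1}=\min\left(\zeta|X_{j+1}|,\ e^{-\eta}m_jr_j\right).
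$$
We call the solution {\em admissible up to time $n$} if
$r_j\geq d^{1-\ep}$ for $j\leq n$. The $j$th chart is the following
parametrized hypersurface in $M\times\RR$:
$$
(w,\tau)\mapsto\left(\exp_{x_j}(r_jw),\ j+\tau\right),\qquad
w=(w^s,w^u)\in N^s_j\oplus N^u_j.
$$
Both equation (\ref{pert}) and the equation $\dot x=X(x)$ generate
transition maps from the $j$th chart to the next one.
\medskip

{\bf Lemma 1. }{\em Let the solution be admissible up to time $n$. For
$j<n$, both transition maps are defined for
$|w^s|,|w^u|,|\tau|\leq1$ and have the form
$$
(w^s,w^u,\tau)\mapsto(P_jw^s,\ Q_jw^u,\ \tau)+F_j(w,\tau),
$$
where
$$
\|P_j\|\leq1/2,\qquad m(Q_j)\geq e^\eta,\qquad \|Q_j\|\leq C,\qquad
\|F_j\|_{C^2}\leq C\zeta.
$$
For equation (\ref{pert}), $F_j(0)=0$. For the unperturbed equation,
$F_j$ does not depend on $\tau$, and $|F_j(0)|\leq Cd/r_j$. The
constant $C$ does not depend on $\zeta$ or $\delta$.}
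\medskip

{\em Proof. } First measure lengths in units of $|X_j|$. In a ball of
bounded radius about $x_j$, the rescaled field
$$
v\mapsto X(x_j+|X_j|v)/|X_j|
$$
is bounded in $C^2$. Along the trajectory of $x_j$, its length is
bounded away from zero for bounded times. The rescaled perturbation has
$C^2$ norm $O(d/|X_j|)$. (One coordinate system suffices if $|X_j|$ is
small; otherwise these statements follow from compactness.)

By the implicit function theorem, either transition map is
$O(d/|X_j|)$-close in $C^2$ to a map of the form
$$
(v,\tau)\mapsto(G(v),\ \tau+g(v)).
$$
Here $G$ and $g$ are bounded in $C^2$ on a ball of fixed radius and
vanish at $0$, and $DG(0)=\psi_j$.

Now substitute $v=r_jw/|X_j|$ in the source and $v=r_{j+1}w/|X_j|$ in
the target. The definition of the radii gives
$$
\mu_j\leq r_{j+1}/r_j\leq e^{-\eta}m_j,
$$
so this ratio is bounded above and below. The linear part of $G$
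becomes $(r_j/r_{j+1})\psi_j$. By (\ref{rates}), its diagonal blocks
satisfy the stated inequalities. Since $r_j\leq\zeta|X_j|$, the
function $g$ and the nonlinear part of $G$ become $O(\zeta)$ in $C^2$.
The remaining term becomes $O(d/r_j)=O(d^\ep)$. The lemma is proved.
\medskip

{\bf Proposition 1. }{\em Let the solution be admissible up to time
$n$, and let $r=\min_{j\leq n}r_j$. Then it is $Cd/r$-shadowed up to
time $n$ in the standard sense.}
\medskip

{\em Proof. } Use the unperturbed transition maps. We look for a
sequence $w_0,\dots,w_n$ such that $w^s_0=0$, $w^u_n=0$, and
$$
w^s_{j+1}=P_jw^s_j+F^s_j(w_j),\qquad
w^u_j=Q_j^{-1}\left(w^u_{j+1}-F^u_j(w_j)\right).
$$
Since $\zeta$ is small compared to $\eta$, the right-hand sides define
a contraction in the supremum norm. Its fixed point satisfies
$|w_j|\leq Cd/r$.

The points $\exp_{x_j}(r_jw_j)$ lie on one trajectory of $X$. By Lemma
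1, the travel time between consecutive points is $1+O(d/r)$. It remains
to take the piecewise linear reparametrization that sends $j$ to the
time of the $j$th point.
\medskip

Next we estimate the radii in terms of passages. Suppose that the
passages of the solution on $[0,n]$ take place in boxes
$B_{\sigma_i}$, have lengths $T_i$, and end at times $e_i$. Put
$$
R_n=\min\left(1,\ \min_i\exp\left(-\beta^+_{\sigma_i}T_i+n-e_i\right)\right).
$$

{\bf Lemma 2. }{\em If the solution is admissible up to time $n-1$,
then $r_n\geq cR_n$.}
\medskip

{\em Proof. } By definition,
$$
r_n=\zeta\min_{l\leq n}\ |X_l|\prod_{j=l}^{n-1}e^{-\eta}m_j.
$$
By (\ref{area}), the product from $l$ to $n-1$ is at least
$c|X_l|e^{n-l}$. So the terms with $|X_l|\geq c$ are bounded below by a
constant.

Any other index $l$ belongs to a passage, say the $i$th one. Let $l'$
be the last integer in this passage. Apply (\ref{rates}) to the speed
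before time $l$ and to the factors between $l$ and $l'$. This gives
$$
|X_l|\prod_{j=l}^{l'-1}e^{-\eta}m_j\geq c\exp(-\beta^+_{\sigma_i}T_i).
$$
Either $l'=n$ or $|X_{l'}|\geq c$. In both cases, the product of the
remaining factors is at least $ce^{n-e_i}$. The lemma is proved.
\medskip

We now vary the initial point. Take a point $p_0$ close to $\Lambda$
and outside the boxes of size $2\delta$. Let $r_0=\zeta|X(p_0)|$. Let
$D$ be a $k$-dimensional disk centered at $p_0$, flat in local
coordinates, whose direction is $O(\zeta)$-close to $N^u_0$. Denote by
$D_n$ the concentric disk of radius
$$
r_0\Big(1+C\sum_{j\geq n}e^{-\eta j/2}\Big).
$$
We take $D=D_0$ and put $D'=\bigcap_n D_n$. The $k$-dimensional volume
of a set $A$ is denoted by $|A|$.

By a {\em section} we mean a small hypersurface $\Sigma$, transverse to
$X$, with coordinates $(s,u)$ whose axes are close, modulo $X$, to
$E^s$ and $E^c$. Slightly extended faces $z=\pm\delta$ are sections at
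the points where our solutions cross them. A {\em sheet} over a convex
set $Q\subset\RR^k$ is a smooth map
$$
u\mapsto(p(u),t(u))\in D\times\RR,\qquad u\in Q,
$$
such that $p(\cdot)$ is an embedding and
$x(t(u),p(u))=(s(u),u)\in\Sigma$.

Consider the manifold of pairs $(p,t)$ with $x(t,p)\in\Sigma$. A sheet
is a branch of the inverse of the coordinate $u$ on this manifold, and
$u$ is a local diffeomorphism along the sheet. Consequently, two sheets
over the same set $Q$ either coincide or are disjoint in $D\times\RR$.
\medskip

{\bf Lemma 3. }{\em Let the solution through $p\in D_{n+1}$ be
admissible up to time $n$. Assume that it crosses a section $\Sigma$ at
a time $t\in[n,n+1)$, at a point with coordinate $u_0$. Then $(p,t)$
belongs to a sheet over the ball $|u-u_0|\leq cr_n$ with the following
properties:

(a) $\|Ds\|\leq1$, $\|Dt\|\leq C/r_n$, and $|t(u)-t|\leq1$;

(b) the values of the Jacobian of $p(\cdot)$ differ by a factor of at
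most $C$;

(c) $\dist(p(u),p)\leq Cr_0e^{-\eta n/2}$, so that $p(u)\in D_n$;

(d) on $[0,n]$, the passages of $p$ and $p(u)$ correspond to each
other, apart from passages of bounded length, and the endpoints of
corresponding passages differ by at most $C$. In particular,
$c\leq R_n(p(u))/R_n(p)\leq C$.}
\medskip

{\em Proof. } In the charts along $x(t,p)$, consider graphs
$(w^s,\tau)=\Gamma(w^u)$, $|w^u|\leq1$, such that
$$
\Gamma(0)=0,\qquad \|D\Gamma\|\leq\sqrt\zeta,\qquad \|D^2\Gamma\|\leq1.
$$
The solutions that start on $D$ cut out such a graph in chart $0$.

By Lemma 1, the transition map expands the coordinate $w^u$ on such a
graph by at least $e^{\eta/2}$. Hence the image contains a graph over
the unit ball. Its first and second derivatives are bounded by
$$
e^{-\eta/2}(\sqrt\zeta+C\zeta)\leq\sqrt\zeta\qquad\mbox{and}\qquad
e^{-\eta}(1+C\zeta)\leq1.
$$
By induction, we get a graph of the same kind in chart $n$.

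Its preimage in chart $j$ has diameter at most $Ce^{-\eta(n-j)/2}$.
This gives (c). The logarithms of the Jacobians of the individual steps
are uniformly Lipschitz. Summing a geometric series, we see that their
composition has bounded distortion.

Move the last graph along solutions to $\Sigma$. The derivative of the
landing point with respect to $\tau$ is $O(d)=o(r_n)$. Hence, near the
origin, the map $w^u\mapsto(u-u_0)/r_n$ is $C^1$-close to a linear
isomorphism with bounded norm and bounded inverse. The image in
$\Sigma$ is almost tangent to $E^c$. This gives the sheet, together
with (a) and (b).

Finally, after a time shift of at most $1$, each of these solutions
stays within $C\zeta|X(x(t,p))|$ of $x(t,p)$. A passage through
$B_\sigma$ lies in the box of half the size, except for initial and
final parts of bounded length. This proves (d).
\medskip

The next statement is local, and we prove it in the Appendix.
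\medskip

{\bf Lemma 4. }{\em Let $Q\subset\RR^k$ be convex. Consider the
solutions of (\ref{pert}) that pass through points
$(s(u),\pm\delta,u)$, $u\in Q$, at times $t(u)$, where
$$
\|Ds\|\leq1,\qquad \|Dt\|\leq C/\rho,\qquad |t(u)-n|\leq2.
$$
Let $Q_T$ be the set of $u$ for which the solution stays in $B_\sigma$
until time $n+T$. There is $c>0$ such that if
$d+e^{-\lambda^-T}\leq c\rho$, then
$$
|Q_T|\leq Ce^{-\gamma^-T}.
$$
Assume, in addition, that $Y=0$ and that $Q$ is a ball of radius $\rho$
whose center belongs to $Q_T$. Then one of the solutions lies in
$W^s_{loc}(\sigma)$, and} $|Q_T|\geq ce^{-\gamma^+T}$.
\medskip

Put $L=\log(1/d)$. Let $G_n(\ell)$ be the set of points $p\in D_n$ all
of whose passages on $[0,n]$ satisfy
$\beta^+_{\sigma_i}T_i\leq\ell$. On this set, $R_n\geq e^{-\ell}$. If
$\ell\leq(1-2\ep)L$, then Lemma 2 and induction show that these
solutions are admissible up to time $n$. Set
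$$
K(\ell)=\sup_n\int_{G_n(\ell)}R_n^{-k}\ \leq\ Ce^{k\ell}.
$$
Let $A_\sigma(n,T,\ell)$ be the set of points
$p\in G_n(\ell)\cap D_{n+1}$ whose solutions enter $B_\sigma$ during
$[n,n+1)$ and stay there until time $n+T$.
\medskip

{\bf Lemma 5. }{\em There is a constant $C_0$ such that, for
$0\leq\ell\leq(1-2\ep)L$,
\begin{equation}\label{rough}
|A_\sigma(n,T,\ell)|\leq CK(\ell+C_0)\,e^{-k\lambda^-T}.
\end{equation}
If $e^{-\lambda^-T}\leq ce^{-\ell}$, then}
\begin{equation}\label{sharp}
|A_\sigma(n,T,\ell)|\leq CK(\ell+C_0)\,e^{-\gamma^-T}.
\end{equation}

{\em Proof. } For $\rho=2^{-i}\geq e^{-\ell}/2$, let $A_\rho$ be the
part of $A_\sigma(n,T,\ell)$ on which $\rho\leq R_n<2\rho$. Divide
$\RR^k$ into cubes with side $c\rho$. By Lemmas 2 and 3, every point of
$A_\rho$, together with its entry time, lies on a sheet over one of the
cubes.

Distinct sheets have disjoint interiors in $D\times\RR$. A solution
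crosses the entry faces a bounded number of times during $[n-1,n+2]$.
Hence the projections of these sheets to $D$ overlap with bounded
multiplicity. By Lemma 3 (c) and (d), they lie in the set
$$
V_\rho=\{p\in G_n(\ell+C_0):\ c\rho\leq R_n(p)\leq C\rho\}.
$$

Note that $d=o(\rho)$. If $e^{-\lambda^-T}\leq c\rho$, then Lemma 4 and
Lemma 3 (b) show that, in each sheet, the proportion of solutions that
stay in the box until time $n+T$ is at most $Ce^{-\gamma^-T}\rho^{-k}$.
Thus,
$$
|A_\rho|\leq Ce^{-\gamma^-T}\rho^{-k}|V_\rho|.
$$
If $e^{-\lambda^-T}>c\rho$, then
$$
|A_\rho|\leq|V_\rho|\leq Ce^{-k\lambda^-T}\rho^{-k}|V_\rho|.
$$
We have $\sum_\rho\rho^{-k}|V_\rho|\leq CK(\ell+C_0)$ and
$\gamma^-\geq k\lambda^-$, which proves (\ref{rough}). Under the
hypothesis of (\ref{sharp}), only the first case occurs. The lemma is
proved.
\medskip

Lemma 5 bounds the frequency of long passages in terms of $K$. In the
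other direction, $K$ can be large only because of long passages. The
inequality $\lambda>\beta$ allows us to close this circle.
\medskip

{\bf Lemma 6. }{\em If $0\leq\ell\leq(1-3\ep)L$, then $K(\ell)\leq C$.}
\medskip

{\em Proof. } Fix a large integer $T_0$. Passages shorter than $T_0$
contribute at most a constant $C(T_0)$ to the maximum that defines
$R_n^{-k}$. Consider a passage that begins in $[n',n'+1)$ and has
length in $[T,T+1)$, where $T\geq T_0$ is an integer. Then
$n'+T\leq n$, and the passage contributes at most
$$
C\exp\left(k\beta^+T-k(n-n'-T)\right).
$$
A point of $G_n(\ell)$ with such a passage belongs to
$A_\sigma(n',T,\ell)$. Apply (\ref{rough}) and sum over $n'$. For
$\ell\leq(1-2\ep)L$, we obtain
$$
K(\ell)\leq C(T_0)+qK(\ell+C_0),\qquad
q=C\sum_\sigma\sum_{T\geq T_0}e^{-k(\lambda_\sigma^--\beta_\sigma^+)T}.
$$
The constants $C$ and $C_0$ do not depend on $T_0$. Choose $T_0$ so
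that $q\leq\min(1/2,e^{-kC_0/\ep})$.

If $\ell\leq(1-3\ep)L$, we can iterate this inequality
$J=\lfloor\ep L/C_0\rfloor$ times. This gives
$$
K(\ell)\leq2C(T_0)+Cq^Je^{kL}\leq C.
$$
The lemma is proved.
\medskip

We can now finish the proof of Theorem 1. Take $b$ with
$\omega/\kappa<b<1-\theta$, and let $\ep$ be so small that
$$
b<1-4\ep\qquad\mbox{and}\qquad b\kappa\,\frac{1-\ep}{1+\ep}>\omega.
$$
Put $\ell=bL$ and $N=\lceil d^{-\omega}\rceil$.

Let $p\in D'\setminus G_N(\ell)$. Consider its first passage whose
length exceeds $\ell/\beta_\sigma^+$. It shows that
$p\in A_\sigma(n,\ell/\beta^+_\sigma,\ell)$ for some $\sigma$ and some
$n\leq N$. Since $\lambda^->\beta^+$, estimate (\ref{sharp}) applies
for small $d$. Together with Lemma 6, it gives
$$
|D'\setminus G_N(\ell)|\leq Cd^{-\omega}d^{\,b\kappa(1-\ep)/(1+\ep)}\to0.
$$
(If there are no rest points, this set is empty.) For
$p\in G_N(\ell)$, all the radii up to time $N$ are at least $cd^b$. By
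Proposition 1, the solution is $Cd^{1-b}$-shadowed up to time $N$ in
the standard sense.

It remains to pass from disks to the basin. Stable manifolds of rest
points have zero volume. Every other trajectory in $W$ contains points
that can serve as $p_0$. Hence, up to a set of arbitrarily small
volume, $W$ is covered by finitely many balls with the following
property: at some time $t_i$, the flow takes the ball into the interior
of a neighborhood foliated by parallel disks $D'$. For small $d$, the
same is true for (\ref{pert}), with Jacobians bounded above and below.

The class $\Yy(d)$ is invariant under time shifts. So we can apply the
above estimate to each disk and use Fubini's theorem. Extending a
shadowing trajectory backward over $[0,t_i]$ multiplies the error by at
most a constant. Since $Cd^{1-b}<d^\theta$ for small $d$, Theorem 1 is
proved.

\section{Proof of Theorem 2}

We keep the notation of Sec.~2. Choose $\ep$ so that, at the given rest
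point $\sigma$,
\begin{equation}\label{eps2}
(1+\ep)\gamma^+/\beta^-<\omega.
\end{equation}

Take a point $p_0\in\Lambda$, away from the boxes, whose positive
semitrajectory is dense in $\Lambda$.

First assume that $\sigma$ is the only rest point. Let us show that
$\Lambda\subset\Cl W^s(\sigma)$. The trajectory of $p_0$ has
arbitrarily long passages that are longer than all the preceding ones.
If such a passage has length $T$ and begins in $[n,n+1)$, then Lemma 2
gives
$$
r_n\geq ce^{-\beta^+T}\gg e^{-\lambda^-T}.
$$
By Lemmas 3 and 4 with $d=0$, the corresponding sheet meets
$W^s(\sigma)$. By Lemma 3 (c), $p_0\in\Cl W^s(\sigma)$, and our claim
follows.

In the general case, points of $W^s(\sigma)$ near $p_0$ make their last
entry into $B_\sigma$ through one of the faces $z=\pm\delta$. Let
$W^s_\pm$ be the corresponding invariant subsets of $W^s(\sigma)$. The
closure of one of them contains $p_0$, and hence contains $\Lambda$.
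Changing the sign of $z$ if necessary, we assume that
\begin{equation}\label{dense}
\Lambda\subset\Cl W^s_+.
\end{equation}

Fix a smooth function $\chi\geq0$ that is supported in
$\{|s|<1,\ |z|<1,\ 1/2<|u|<1\}$ and is positive on
$\{s=0,\ z=0,\ |u|=3/4\}$. Put
$$
Z(x)=-\chi(x/\delta)\,\frac{\partial}{\partial z}
$$
in $B_\sigma$, and $Z=0$ elsewhere. Let $X_d=X+dZ$.

We call a passage of a trajectory of $X_d$ {\em critical} if it enters
$B_\sigma$ through the face $z=\delta$ and has length at least
$$
T_d=(1+\ep)L/\beta^-.
$$
We show that most trajectories have a critical passage before time
$d^{-\omega}/2$ (Lemma 7), and that shadowing fails soon after such a
passage (Lemma 8).

The proofs of Lemmas 1--6 used only $C^2$ bounds and open conditions on
the field. Hence they apply, with uniform constants, to the field $X_d$
in place of $X$ and to the perturbation $Y=0$. In this case, no
admissibility condition is needed, and there is no upper restriction on
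$\ell$. Iterating indefinitely in the proof of Lemma 6, we get
$K(\ell)\leq C$ for all $\ell$. Thus, for trajectories of $X_d$,
\begin{equation}\label{tail}
|\{p\in D':\ R_n(p)<\rho\}|\leq C\rho^k.
\end{equation}
Moreover, (\ref{rough}) gives a constant $C_1$ with the following
property. Outside a subset of $D'$ of volume $o(1)$, all passages that
begin before time $d^{-\omega}$ have length at most $C_1L$.
\medskip

{\bf Lemma 7. }{\em Let $S$ be the set of points of $D'$ for which no
critical passage begins before time $N=d^{-\omega}/2$. Then $|S|\to0$
as $d\to0$.}
\medskip

{\em Proof. } Fix $\rho>0$. In this proof, constants with index $\rho$
may depend on $\rho$. If $R_n\geq\rho$, then both $r_n$ and the speed
at time $n$ are at least $c\rho$. For large $n$ and small $d$, the
trajectory is as close to $\Lambda$ as we wish.

By compactness and Lemma 3, we can choose $n_\rho$ and finitely many
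sections $\Sigma_i$, centered at points of $\Lambda$, with cubes
$Q_i\subset\RR^k$, such that the following holds. If $p\in D'$,
$n\geq n_\rho$, and $R_n(p)\geq\rho$, then during $[n,n+1)$ the
trajectory of $p$ crosses some $\Sigma_i$ at a distance from its center
that is small compared to $Q_i$. Moreover, this crossing belongs to a
sheet over $Q_i$.

Local strong stable manifolds of uniform size exist at all points near
$\Lambda$, and they are almost tangent to $E^s$ (see \cite{AM}). By
(\ref{dense}), each $\Sigma_i$ therefore contains a compact disk in
$W^s_+$ that is a graph of small slope over the $s$-axis and passes
close to the center. For small $d$, the stable manifold of $\sigma$ for
$X_d$ contains nearby disks. Each of our sheets crosses the
corresponding disk over the middle half of $Q_i$.

Within time $C_\rho$, the flow takes a neighborhood of the crossing
point in the sheet onto a graph in the face $z=\delta$, with bounded
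distortion. This graph lies over a ball of radius $c_\rho$, and its
center belongs to $W^s_{loc}(\sigma)$. Let $C_2$ be larger than the
difference of lengths allowed by Lemma 3 (d). By Lemma 4 and Lemma 3
(b), a proportion of at least $c_\rho e^{-\gamma^+T_d}$ of the sheet
then makes a critical passage of length at least $T_d+C_2$.

For $n_\rho\leq n\leq N$, let $H_n\subset D$ be the set of points
obtained in this way from the sheets through points of
$S\cap\{R_n\geq\rho\}$. Sheets over the same cube coincide or are
disjoint. Hence (\ref{tail}) implies that
$$
|H_n|\geq c_\rho e^{-\gamma^+T_d}\left(|S|-C\rho^k\right).
$$

Up to time $n$, a point of $H_n$ follows a point of $S$. By Lemma 3
(d), its first critical passage of length at least $T_d+C_2$ begins
within time $C_\rho$ of $n$. So each point belongs to at most $C_\rho$
of the sets $H_n$. Summing over $n$, we get
$$
|S|\leq C\rho^k+\frac{C_\rho e^{\gamma^+T_d}}{N-n_\rho}.
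$$
By (\ref{eps2}), the last term tends to zero. Since $\rho$ is
arbitrary, the lemma is proved.
\medskip

{\bf Lemma 8. }{\em If $\delta$ is small enough, then there is $a_0>0$
with the following property for small $d$. Let a trajectory $x(t)$ of
$X_d$ have a critical passage that begins before time $N$. Assume that
all its passages that begin before time $2N$ have length at most
$C_1L$. Then $x(t)$ is not $a_0$-shadowed up to time $2N$.}
\medskip

{\em Proof. } As $\delta\to0$, the field $X$ in a box, rescaled by
$1/\delta$, converges to a linear field. For this reason, the constants
in Steps 1--3 do not depend on $\delta$. The number $a_0$ is chosen
after $\delta$.

The difference $(s,z,u)$ of two trajectories of $X$ in the doubled box
satisfies a linear equation whose matrix is close to $DX(\sigma)$. This
gives the usual cone properties:

(C1) the cone $|(s,z)|\leq|u|$ is forward invariant, and $|u|$ grows in
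it at a rate of at least $\lambda^-$;

(C2) the cone $|u|\leq|(s,z)|$ is backward invariant, and $|(s,z)|$
decays in it at a rate of at least $\beta^-$;

(C3) for $\zeta\leq\nu\leq1$, the cone $|s|\leq\nu|(z,u)|$ is forward
invariant, and $|(z,u)|$ decays in it at a rate of at most $\beta^+$.

Suppose that a trajectory $y$ of $X$ does $a_0$-shadow $x$ up to time
$2N$. Outside the boxes, speeds are bounded below. So, for small $a_0$,
the trajectory $y$ successively crosses the normal disks along $x$. Let
$\Delta(t)$ be the vector from $x(t)$ to the crossing point. Then
$|\Delta(t)|\leq Ca_0$. Replacing a normal disk by a face of a box
changes $|\Delta|$ by a bounded factor. We call $\Delta$ {\em unstable}
if its $E^s$-component is not larger than its $E^c$-component.
\smallskip

{\em Step 1. At the end of the critical passage, $\Delta$ is unstable
and $|\Delta|\geq cd$.}

Write $W^u_{loc}(\sigma)$ as a graph $(s,z)=g(u)$. Its slope is at most
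$\zeta$. Call the vector $(s,z)-g(u)$ the {\em height} of a point.

Compare $y$ with the trajectory in $W^u_{loc}(\sigma)$ that has the
same $u$-coordinate at the exit. By (C2), their difference satisfies
$|u|\leq|(s,z)|$ during the whole passage. At the entrance, its
$z$-component is close to $\delta$, and its $s$-component is
$O(\zeta\delta)$. By (C3), $|s|\leq C\zeta|z|$ during the whole
passage, and $z$ does not vanish. So the height of $y$ at the exit is
$(s_1,z_1)$, where
$$
z_1>0,\qquad |s_1|\leq C\zeta z_1.
$$

Let $\tilde x$ be the trajectory of $X$ with the same entry point as
$x$. By (C2), its height at the exit is at most
$Ce^{-\beta^-T_d}=Cd^{1+\ep}$. The trajectories $x$ and $\tilde x$
coincide until $|u|=\delta/2$. After that, the term $dZ$ acts for a
bounded time. By variation of constants, the height of $x$ at the exit
is $(s_2,-z_2)$, where
$$
z_2\geq cd,\qquad |s_2|\leq\zeta z_2.
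$$

The two heights differ by $(s_1-s_2,\ z_1+z_2)$. Since $g$ has small
slope, our claim follows.
\smallskip

{\em Step 2. Between passages.}

Assume that $\Delta(e)$ is unstable at an exit time $e$. Until the next
passage, both $x$ and $y$ are trajectories of $X$. For small $a_0$, the
vector $\Delta$ is transformed by the maps $\psi_j$ with an arbitrarily
small relative error. By domination and (\ref{area}),
\begin{equation}\label{flight}
|\Delta(t)|\,|X(x(t))|\geq c\,e^{t-e}\,|\Delta(e)|\,|X(x(e))|.
\end{equation}
The speeds at the exit and at the next entrance are both comparable to
$\delta$. The time between them is at least $c\log(1/\delta)$, since
$|u|$ keeps growing until the trajectory leaves a fixed neighborhood of
the rest point. So, at the next entrance, $\Delta$ makes an angle
$O(\zeta)$ with $E^c$, and its length has been multiplied by at least
$k(\delta)$, where $k(\delta)\to\infty$ as $\delta\to0$.
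\smallskip

{\em Step 3. A later passage.}

Let $\Delta$ be the vector at the entrance. We claim that the vector
$\Delta'$ between the exit points of $y$ and $\tilde x$ makes an angle
$O(\zeta)$ with $E^c$, and that $|\Delta'|\geq c|\Delta|$.

For a passage of length at most $1$, this follows by linearization.
Otherwise, denote the two trajectories by $y_1$ and $y_2$, so that both
enter at time $0$ and leave at times $T_1\leq T_2$. Put
$$
l=\delta\min(1,T_2-T_1).
$$
The initial difference has $z=0$ and $|s|\leq C\zeta|u|$. By (C1),
\begin{equation}\label{p1}
ce^{\lambda^-T_1}|\Delta|\leq|y_2(T_1)-y_1(T_1)|\leq|\Delta'|+Cl.
\end{equation}

Now synchronize the exits, and consider the vector
$$
w=y_2(T_2-T_1)-y_1(0).
$$
Its $z$-component has absolute value at least $cl$. Consequently,
$|\Delta|\leq|w|+Cl\leq C|w|$. Its $s$-component is at most
$C\zeta(l+|\Delta|)\leq C\zeta|w|$. After time $T_1$, this difference
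becomes $\pm\Delta'$. By (C3), $\Delta'$ has the stated direction, and
\begin{equation}\label{p2}
|\Delta'|\geq ce^{-\beta^+T_1}l.
\end{equation}
Inequalities (\ref{p1}) and (\ref{p2}) give
$$
|\Delta'|\geq ce^{(\lambda^--\beta^+)T_1}|\Delta|\geq c|\Delta|,
$$
as claimed. The exit points of $x$ and $\tilde x$ differ by at most
$Cd$.
\smallskip

Let us combine the three steps. Suppose that $\Delta$ is unstable at
some exit and has length $\xi\geq cd$. At the next exit, it is the sum
of a vector almost tangent to $E^c$, of length at least
$ck(\delta)\xi$, and a vector of length at most $Cd$. If $\delta$ is
small, this sum is unstable and has length at least $2\xi$.

Fix such a $\delta$. Since $|\Delta|\leq Ca_0$, at most $O(L)$ passages
can follow the critical one while $y$ shadows $x$. Each of them lasts
at most $C_1L$. By (\ref{flight}), each interval spent outside the
boxes has length $O(L)$. So shadowing fails before time $N+O(L^2)<2N$.
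This contradiction proves the lemma.
\medskip

By Lemmas 7 and 8, the set of points of $D'$ that are $a_0$-shadowed up
to time $d^{-\omega}$ has volume $o(1)$. In fact, shadowing fails
before time $d^{-\omega}/2+O(L^2)$, so a bounded initial delay does not
matter. We pass from the disks $D'$ to the basin $W$ as at the end of
Sec.~2. Theorem 2 is proved.

\section{Appendix: Passage near a rest point}

Here we prove Lemma 4 by means of Shilnikov's boundary value problem
\cite{SSTC}. Put $v=(s,z)$ and $A=DX(\sigma)=\diag(A_v,A_u)$. Using a
cut-off function, extend equation (\ref{pert}) from the doubled box to
the whole Euclidean space as
$$
\dot x=Ax+F(t,x),\qquad \|D_xF\|\leq\mu,\qquad |\partial_tF|\leq Cd.
$$
The number $\mu$ is as small as we wish if $\delta$ and $d$ are small.

Let $t_1=n+T$. Prescribe $v(t)=v_0=(s,\pm\delta)$ and $u(t_1)=u_1$,
where $|u_1|\leq\delta$. These conditions lead to the integral
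equations
$$
v(r)=e^{A_v(r-t)}v_0+\int_t^re^{A_v(r-r')}F^v(r',x(r'))\,dr',
$$
$$
u(r)=e^{A_u(r-t_1)}u_1-\int_r^{t_1}e^{A_u(r-r')}F^u(r',x(r'))\,dr'.
$$
Their right-hand sides define a contraction in the supremum norm,
uniformly in $T$. So there is a unique solution. It is bounded and
depends smoothly on the data. Denote its initial $u$-coordinate by
$$
H(s,t,u_1)=u(t).
$$

Consider the linearized problem
$$
\dot\xi=(A+D_xF)\xi+f,\qquad \xi^v(t)=\xi_0,\qquad \xi^u(t_1)=\xi_1.
$$
We treat the contributions of $\xi_0$ and $f$ in the supremum norm, and
the contribution of $\xi_1$ in the norm with weight
$e^{\lambda^-(t_1-r)}$. The same contraction argument gives
\begin{equation}\label{lin}
|\xi^u(t)|\leq C\mu|\xi_0|+Ce^{-\lambda^-T}|\xi_1|+C\sup|f|.
\end{equation}
Hence,
$$
\|\partial_sH\|\leq1/4\qquad\mbox{and}\qquad
\|\partial_{u_1}H\|\leq Ce^{-\lambda^-T}.
$$

Variations with $\xi_0=0$ and $f=0$ stay in the cone
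$|\xi^v|\leq|\xi^u|$. Their $u$-components satisfy a linear equation
with matrix $A_u+O(\mu)$. By Liouville's formula,
\begin{equation}\label{det}
ce^{-\gamma^+T}\leq|\det\partial_{u_1}H|\leq Ce^{-\gamma^-T}.
\end{equation}

Let $\xi$ be the derivative of the solution with respect to the initial
time $t$. Then
$$
\xi^v(t)=-\dot v(t),\qquad \xi^u(t_1)=0,\qquad
\partial_tH=\xi^u(t)+\dot u(t).
$$
The function $\xi+\dot x$ solves the linearized problem with
$\xi_0=0$, bounded $\xi_1$, and $f=\partial_tF$. By (\ref{lin}),
$$
|\partial_tH|\leq C\left(d+e^{-\lambda^-T}\right).
$$

Under the assumptions of Lemma 4, it follows that the map
\begin{equation}\label{fix}
u\mapsto H(s(u),t(u),u_1),\qquad u\in Q,
\end{equation}
has Lipschitz constant at most $1/2$. Every point of $Q_T$ is a fixed
point of (\ref{fix}) for some $u_1$. For each $u_1$, there is at most
one fixed point. Its Jacobian with respect to $u_1$ is comparable to
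$\det\partial_{u_1}H$. The upper bound for $|Q_T|$ now follows from
(\ref{det}).

Finally, assume that $Y=0$ and that $Q$ is a ball of radius $\rho$
whose center belongs to $Q_T$. For every $u_1$, the map (\ref{fix})
moves the center by at most $Ce^{-\lambda^-T}\leq\rho/2$. So it has a
fixed point in $Q$. If $|u_1|\leq\delta/2$, the corresponding solution
stays in $B_\sigma$. The lower bound for $|Q_T|$ follows from
(\ref{det}).

The local stable manifold meets the entry face in a graph
$u=H_\infty(s)$ of slope at most $1/4$. Its points are given by $H$ for
suitable values of $u_1$, so $|H_\infty-H|\leq Ce^{-\lambda^-T}$. Hence
the map $u\mapsto H_\infty(s(u))$ also has a fixed point in $Q$. This
proves Lemma 4.

\end{document}
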